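\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{xrem}{Remark}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ve}{\varepsilon}
\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\an}{(a_n)_{n\in\bN}}
\newcommand{\anx}{(a_nx)_{n\in\bN}}

\begin{document}
\baselineskip=17pt
\title[A zero--one law in logarithmic density]{A zero--one law for Poissonian pair correlations in logarithmic density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\an$ be an arbitrary increasing sequence of positive integers. We prove that the set of $x\in[0,1]$ for which $\anx$ has Poissonian pair correlations along a set of $N$ of logarithmic density one has Lebesgue measure $0$ or $1$. This answers the zero--one question for metric pair correlations, up to an exceptional set of $N$ of logarithmic density zero. The proof rests on a second result, which also needs no hypothesis on $\an$: for almost all $x$, the logarithmic mean of the pair correlation function tends to the Poissonian value. We deduce that for almost all $x$, weak Poissonian pair correlations hold in logarithmic density at every scale $L_N/N$ with $L_N\to\infty$ and $L_N=o(N)$, however slowly $L_N$ grows.
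\end{abstract}

\subjclass[2020]{Primary 11K06, 11J71; Secondary 11B30, 11J83}
\maketitle

\section{Introduction and statement of results}

\subsection{Introduction}
Throughout the paper, $\an$ is a strictly increasing sequence of positive integers. For $x\in\bR$, $s>0$ and $N\gs1$, the \emph{pair correlation function} of $\anx$ is
\[
R(s,N,x)=\frac1N\#\Big\{m,n\ls N,\ m\neq n:\ \|(a_m-a_n)x\|\ls\frac sN\Big\}.
\]
The sequence $\anx$ has \emph{Poissonian pair correlations} (PPC) if $R(s,N,x)\to2s$ as $N\to\infty$ for every $s>0$.

Whether this happens for typical $x$ depends on the additive structure of $\an$. Rudnick and Sarnak \cite{rs} proved PPC for almost all $x$ when $a_n=n^k$, $k\gs2$. Let $E_N$ be the additive energy of $\{a_1,\ldots,a_N\}$, that is, the number of solutions of $a_i+a_j=a_k+a_l$ with indices at most $N$. Aistleitner, Larcher and Lewko \cite{all} obtained the same conclusion whenever $E_N\ll N^{3-\ve}$, and Bloom and Walker \cite{bw} whenever $E_N\ll N^3/(\log N)^C$ with $C$ large enough. In the other direction, PPC fails for every $x$ when $a_n=n$, and for almost every $x$ when $a_n$ is the $n$-th prime \cite{walker}. The intermediate range is delicate, and there the size of $E_N$ alone does not decide the matter \cite{alt,bcgw}.

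In all of these examples, PPC holds either for almost all $x$ or for almost none. Hauke and Zafeiropoulos \cite{hz} describe as fundamental the question whether this is so for every $\an$. The classical zero--one laws of Cassels \cite{cassels} and Gallagher \cite{gallagher} do not apply. They concern the existence of infinitely many solutions to an inequality and tolerate the loss of a constant factor, whereas PPC is an asymptotic formula. Zero--one laws are known in the different setting where $x$ is fixed and $\an$ is random; see Borda \cite{borda}.

We answer the question for all sequences, provided that a sparse set of values of $N$ may be discarded. A set $\cN\subseteq\bN$ has \emph{logarithmic density} $\delta$ if
\[
\lim_{X\to\infty}\frac1{\log X}\sum_{N\ls X,\ N\in\cN}\frac1N=\delta .
\]
We say that $\anx$ has \emph{PPC in logarithmic density} if there is a set $\cN$ of logarithmic density one, which may depend on $x$, such that
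\[
\lim_{N\to\infty,\ N\in\cN}R(s,N,x)=2s\qquad\text{for all }s>0.
\]

\begin{thm}\label{zeroone}
Let $\an$ be an increasing sequence of positive integers. The following are equivalent.
\begin{enumerate}
\item[(i)] For almost all $x\in[0,1]$, the sequence $\anx$ has PPC in logarithmic density.
\item[(ii)] For all $x$ in a set of positive measure, the sequence $\anx$ has PPC in logarithmic density.
\item[(iii)] There exist $s_0>0$ and a set $Y\subseteq[0,1]$ of positive measure such that
\[
\{N\in\bN:\ R(s,N,y)<2s-\ve\}
\]
has logarithmic density zero whenever $y\in Y$, $0<s<s_0$ and $\ve>0$.
\end{enumerate}
In particular, the set of $x\in[0,1]$ for which $\anx$ has PPC in logarithmic density has measure $0$ or $1$.
\end{thm}

Consequently, if $\anx$ has PPC in the usual sense on a set of positive measure, then it has PPC in logarithmic density almost everywhere.

Condition (iii) involves only a lower bound, and only at small scales. This should be compared with \cite[Theorems 2 and 3]{hz}, where it is shown that small scales determine the weak forms of Poissonian correlations but not PPC itself: for any $s_0$, a sequence confined to a proper subinterval of $[0,1]$ can have the Poissonian limit for all $s<s_0$. By Theorem \ref{zeroone}, the dilates of an integer sequence can behave like this only on a null set.

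\subsection{Logarithmic means}
The main ingredient of Theorem \ref{zeroone} is that, on logarithmic average, the additive structure of $\an$ plays no role at all.

\begin{thm}\label{logmean}
Let $\an$ be an increasing sequence of positive integers and let $s>0$. Then for almost all $x\in[0,1]$,
\begin{equation}\label{eq:logmean}
\frac1{\log X}\sum_{N\ls X}\frac{R(s,N,x)}N=2s+\mathcal O\big((\log X)^{-1/200}\big),\qquad X\to\infty .
\end{equation}
In particular, for almost all $x$ the left-hand side tends to $2s$ for every $s>0$.
\end{thm}

The theorem includes the primes and the sequence $a_n=n$. In the latter case it is a statement in the spirit of Schmidt's quantitative form of Khintchine's theorem \cite{schmidt}. It becomes false if logarithmic means are replaced by ordinary ones, as we show in the remark at the end of the paper. We have not tried to optimise the exponent $1/200$.

A direct variance computation cannot give Theorem \ref{logmean}. For $a_n=n$ the variance of $R(s,N,\cdot)$ is of order $\log N$, which is also the number of dyadic ranges available for averaging. We remove the frequencies that have too many prime factors, following Erd\H os's treatment of the multiplication table \cite{erdos}, and then the Szemer\'edi--Trotter theorem brings the variance below $(\log N)^{0.93}$ for every sequence. It remains to show that different dyadic ranges are almost orthogonal, with no information on the growth or the divisibility of the $a_n$. This comes from a combinatorial fact (Lemma \ref{unit}): in any finite set of rationals, few pairs differ by a unit fraction whose denominator has few prime factors.

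\subsection{Weak correlations at arbitrary scales}
We call a sequence $L=(L_N)_{N\in\bN}$ of positive numbers a \emph{scale} if $L_N\to\infty$ and $L_N=o(N)$, and we put
\[
R_L(s,N,x)=\frac1{NL_N}\#\Big\{m,n\ls N,\ m\neq n:\ \|(a_m-a_n)x\|\ls\frac{sL_N}N\Big\}.
\]
For $L_N=N^{1-\beta}$ with $0<\beta<1$, it is proved in \cite[Theorem 6]{hz} that $R_L(s,N,x)\to2s$ for every $\an$ and almost all $x$. In logarithmic density this persists all the way down to the mean spacing.

\begin{thm}\label{weak}
Let $\an$ be an increasing sequence of positive integers.
\begin{enumerate}
\item[(i)] Almost all $x\in[0,1]$ have the following property. For every scale $L$ there is a set of logarithmic density one along which $R_L(s,N,x)\to2s$ for all $s>0$.
\item[(ii)] For every scale $L$, the set of $x\in[0,1]$ such that $\lim_{N\to\infty}R_L(s,N,x)=2s$ for all $s>0$ has measure $0$ or $1$.
\end{enumerate}
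\end{thm}

The exceptional set of $N$ in (i) is needed: for $a_n=n$ and $L_N=o(\sqrt{\log N})$, the measure in (ii) is $0$.

We close the introduction with two problems that we do not solve. The first is the original zero--one question, with no exceptional set of $N$. Our argument controls an error term only on average over $N$, so it does not exclude failures along a very sparse sequence of $N$ that depends on $x$. The second is to decide which alternative occurs in Theorem \ref{zeroone}. We expect the measure to be $1$ exactly when $E_N/N^3\to0$ along a set of logarithmic density one.

\subsection{Notation}
We write $\|t\|$ for the distance from $t$ to the nearest integer, $e(t)=e^{2\pi it}$ and $[N]=\{1,\ldots,N\}$. Lebesgue measure on $\bR/\bZ$ is denoted by $\lambda$. The letter $p$ always stands for a prime, $\Omega(h)$ is the number of prime factors of $h$ counted with multiplicity, and $\log_2$ is the logarithm to base $2$. The notations $f\ll g$ and $f=\mathcal O(g)$ are synonymous. For a sequence $(u_N)_{N\in\bN}$ we abbreviate
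\[
\cM_X(u_N)=\frac1{\log X}\sum_{N\ls X}\frac{u_N}N .
\]

\section{Preliminary Results}

We begin with two elementary facts on logarithmic means.

\begin{lem}\label{density}
\emph{(i)} Suppose that $u_N\gs0$, that $\cM_X(u_N)\to c$, and that $\{N:u_N<c-\ve\}$ has logarithmic density zero for every $\ve>0$. Then $\cM_X(|u_N-c|)\to0$.

\emph{(ii)} Let $f_N$ be non-decreasing functions on $(0,\infty)$. There is a set of logarithmic density one along which $f_N(s)\to2s$ for all $s>0$ if and only if $\{N:|f_N(s)-2s|>\ve\}$ has logarithmic density zero for all rational $s,\ve>0$. In particular, this holds if $\cM_X(|f_N(s)-2s|)\to0$ for all rational $s>0$.
\end{lem}

\begin{proof}
For (i), write $|u_N-c|=(u_N-c)+2\max(c-u_N,0)$. The maximum is bounded by $c$, and it exceeds $\ve$ only on a set of logarithmic density zero.

In (ii) the condition is clearly necessary. Conversely, enumerate the positive rationals as $s_1,s_2,\ldots$ and let $B_k$ be the set of $N$ with $|f_N(s_i)-2s_i|>1/k$ for some $i\ls k$. These sets increase with $k$ and have logarithmic density zero. Choose integers $X_1<X_2<\cdots$ such that $\cM_X(\mathbf 1_{B_k}(N))\ls1/k$ for $X\gs X_k$, and let $B=\bigcup_k(B_k\cap[X_k,\infty))$. If $X_k\ls X<X_{k+1}$ then $B\cap[1,X]\subseteq B_k$, so $B$ has logarithmic density zero. Outside $B$ we have $f_N(s)\to2s$ for rational $s$, and by monotonicity for all $s$.
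\end{proof}

Part (ii) also shows that the set of $x$ in the last assertion of Theorem \ref{zeroone} is a Borel set.

We shall use the following three classical results.
\begin{enumerate}
\item[(A)] (Selberg; see \cite[Chapter 1]{montgomery}.) For a closed arc of length $\delta<1$ in $\bR/\bZ$ and an integer $H\gs1$, there are real trigonometric polynomials $P^-$ and $P^+$ of degree at most $H$, lying respectively below and above the indicator function of the arc, with means $\delta\mp1/(H+1)$. All their Fourier coefficients have modulus at most $\delta+1/(H+1)$.
\item[(B)] (See \cite[Section 7.4]{mv}.) For fixed $0<z<2$ and all $y\gs1$,
\[
\sum_{h\ls y}z^{\Omega(h)}\ll y(\log2y)^{z-1}.
\]
\item[(C)] (Szemer\'edi and Trotter \cite{st}.) Given $n$ points in the plane and $k\gs2$, the number of lines containing at least $k$ of them is $\mathcal O(n^2/k^3+n/k)$.
\end{enumerate}

For a finite set $A\subseteq\bR$ and $\sigma>0$ let
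\[
E_A(\sigma)=\#\{(a,b,a',b')\in A^4:\ a'-b'=\sigma(a-b)\neq0\}.
\]
The next lemma is a consequence of (C) that is familiar from sum--product theory.

\begin{lem}\label{slopes}
If $\#A=N$ and $S$ is a finite set of positive numbers, then
\[
\sum_{\sigma\in S}E_A(\sigma)\ll N^3(\#S)^{1/2}.
\]
\end{lem}

\begin{proof}
The sum counts ordered pairs of distinct points of $A\times A$ that span a line with slope in $S$. No line contains more than $N$ of these points. For $2\ls k\ls N$, the number of lines with slope in $S$ that contain at least $k$ points is $\mathcal O(N^4/k^3)$ by (C). It is also at most $\#S\cdot N^2/k$, because parallel lines are disjoint. Hence the sum is
\[
\ll\sum_{k=2,4,8,\ldots}\min\big(N^4/k,\ \#S\cdot N^2k\big)\ll N^3(\#S)^{1/2}.\qedhere
\]
\end{proof}

The following lemma is what makes different ranges of $N$ almost orthogonal. Its proof combines the ball-growing argument from graph theory (see e.g. \cite{awerbuch}) with the congruence that determines the neighbours of a Farey fraction.

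\begin{lem}\label{unit}
Let $A$ be a set of $N\gs2$ rational numbers and let $\rho\gs1$ be an integer. The number of pairs $(y,z)\in A^2$ such that $y-z=1/h$ for some $h\in\bN$ with $\Omega(h)\ls\rho$ is at most
\[
8N(W+1)^{2\rho},\qquad\text{where }W=\rho(\log_2N+1).
\]
\end{lem}

\begin{proof}
Regard the pairs in question as the edges of a graph on $A$, and suppose that there are $tN>0$ of them. We delete vertices of degree less than $t$, one at a time, for as long as possible. This removes fewer than $tN$ edges, so we are left with a non-empty subgraph of minimal degree at least $t$.

Fix a vertex $c$ of this subgraph, and let $B_i$ be the set of its vertices within graph distance $i$ of $c$. Since $\#B_i\ls N$ for all $i$, there is some $0\ls i\ls\log_2N$ with $\#B_{i+1}\ls2\#B_i$. Put $B=B_{i+1}$. All edges of the subgraph that meet $B_i$ lie inside $B$, so
\begin{equation}\label{manyedges}
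B\text{ spans at least }\tfrac12t\,\#B_i\gs\tfrac14t\,\#B\text{ edges.}
\end{equation}
After a translation we may assume that $c=0$. Every element of $B$ is then a sum of at most $\log_2N+1$ numbers $\pm1/h$ with $\Omega(h)\ls\rho$. Its denominator $q$ in lowest terms therefore satisfies $\Omega(q)\ls W$, and so $q$ has at most $(W+1)^\rho$ divisors with at most $\rho$ prime factors.

We assign each edge inside $B$ to an endpoint with the larger denominator, breaking ties arbitrarily. Fix $y=a/q\in B$, and consider an edge assigned to $y$ with other endpoint $z=b/q'$, both fractions being in lowest terms. Write $g=\gcd(q,q')$, $q=gu$ and $q'=gv$, so that $1\ls v\ls u$ and
\[
\frac{av-bu}{guv}=y-z=\pm\frac1h,\qquad\Omega(h)\ls\rho .
\]
The integer $av-bu$ divides $guv$ and is coprime to $uv$. Hence it divides $g$, say
\[
av-bu=\pm g/w,\qquad h=uvw,\qquad w\mid g .
\]
Both $u$ and $w$ are divisors of $q$ with at most $\rho$ prime factors. There are thus at most $2(W+1)^{2\rho}$ possibilities for $u$, $w$ and the sign. These data determine $g=q/u$. They also determine $v$, because $av\equiv\pm g/w\pmod u$, $\gcd(a,u)=1$ and $1\ls v\ls u$. Finally they determine $z=y\mp1/(uvw)$.

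It follows that $B$ spans at most $2(W+1)^{2\rho}\#B$ edges. Comparing with \eqref{manyedges}, we get $t\ls8(W+1)^{2\rho}$.
\end{proof}

\section{Proof of Theorem \ref{logmean}}

For the proof of Theorem \ref{zeroone} we need to allow a shift and to restrict the indices. We therefore establish the following more general statement.

\begin{prop}\label{general}
Let $I,J\subseteq\bN$, $\gamma\in\bR$ and $s>0$. Write $I_N=I\cap[N]$, $J_N=J\cap[N]$ and
\[
D_N(x)=\frac1N\#\Big\{(m,n)\in I_N\times J_N,\ m\neq n:\ \|(a_m-a_n)x-\gamma\|\ls\frac sN\Big\},
\]
and put $\mu_N=2s\,\#I_N\,\#J_N/N^2$. Then for almost all $x\in\bR$,
\[
\cM_X\big(D_N(x)-\mu_N\big)=\mathcal O\big((\log X)^{-1/200}\big),\qquad X\to\infty .
\]
\end{prop}

The choice $I=J=\bN$, $\gamma=0$ gives \eqref{eq:logmean}. The last assertion of Theorem \ref{logmean} follows by applying \eqref{eq:logmean} to all rational $s$ and using monotonicity in $s$.

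Most of the work lies in the estimate
\begin{equation}\label{L1}
\int_0^1\big|\cM_X\big(D_N(x)-\mu_N\big)\big|\,\mathrm dx\ll(\log X)^{-1/50}.
\end{equation}
In its proof, implied constants depend at most on $s$. We take $X$ large and set
\[
\ell=\log X,\qquad\Lambda=\lfloor\ell^{1/50}\rfloor,\qquad\kappa=\tfrac{13}{10},\qquad\rho=\lfloor\kappa\log\ell\rfloor .
\]

\subsection{Reduction to trigonometric polynomials}
The terms $N\ls2s$ contribute $\mathcal O(1/\ell)$ to \eqref{L1}. For $N>2s$ we apply (A), with $H=\Lambda N$, to the arc with centre $\gamma$ and length $2s/N$. This gives $D_N^-\ls D_N\ls D_N^+$, where
\[
D_N^\pm(x)=\mu_N+\mathcal O\Big(\frac1\Lambda+\frac1N\Big)+\frac1N\sum_{1\ls|h|\ls\Lambda N}c^\pm_{h,N}\,G_N(hx),\qquad c_{h,N}^\pm\ll\frac1N,
\]
and
\[
G_N(\theta)=\sum_{\substack{m\in I_N,\ n\in J_N\\ m\neq n}}e\big((a_m-a_n)\theta\big).
\]
It is enough to treat each sign separately, so we drop it from the notation. We write
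\[
\sum_{2s<N\ls X}\frac1{N^2}\sum_{1\ls|h|\ls\Lambda N}c_{h,N}\,G_N(hx)=\Sigma_1(x)+\Sigma_2(x),
\]
where $\Sigma_1$ contains the terms with $\Omega(|h|)>\rho$ and $\Sigma_2$ the others. Then \eqref{L1} follows once we show that both $\Sigma_1$ and $\Sigma_2$ have $L^1$ norm $\mathcal O(\ell^{49/50})$.

\subsection{Frequencies with many prime factors}
Up to the diagonal terms, $G_N$ is a product of two exponential sums of $L^2$ norm at most $N^{1/2}$. Hence $\int_0^1|G_N(hx)|\,\mathrm dx\ls2N$ for all $h\neq0$. By (B), for $N\ls X$,
\[
\#\{h\ls\Lambda N:\ \Omega(h)>\rho\}\ls\kappa^{-\rho}\sum_{h\ls\Lambda N}\kappa^{\Omega(h)}\ll\Lambda N\ell^{\kappa-1-\kappa\log\kappa}.
\]
Since $\kappa-1-\kappa\log\kappa=-0.0410\ldots<-1/25$, we obtain
\[
\|\Sigma_1\|_1\ll\sum_{N\ls X}\frac1{N^3}\cdot N\cdot\Lambda N\ell^{-1/25}\ll\ell^{49/50}.
\]

\subsection{The remaining frequencies}
For $d\in\bQ$ let $r_N(d)$ be the number of pairs $m\neq n$ in $[N]$ with $a_m-a_n=d$. This function is even in $d$ and non-decreasing in $N$, and it vanishes unless $d$ is a non-zero integer. For $1\ls j\ls\lceil\log_2X\rceil$ and $k\in\bZ$ we define
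\[
b_j(k)=4^{-j}\sum_{\substack{1\ls h\ls\Lambda2^j\\ \Omega(h)\ls\rho}}r_{2^j}(k/h).
\]
Grouping the terms with $2^{j-1}<N\ls2^j$, we see that the $k$-th Fourier coefficient of $\Sigma_2$ is $\mathcal O(\sum_jb_j(k))$. Parseval's identity gives
\begin{equation}\label{parseval}
\|\Sigma_2\|_2^2\ll\sum_{i\ls j}\ \sum_{k\in\bZ}b_i(k)b_j(k).
\end{equation}
We claim that, for some $T\gs2$ with $\log T\ll(\log\ell)^2$,
\begin{equation}\label{three}
\sum_kb_j(k)\ls\Lambda2^j,\qquad\max_kb_j(k)\ls T2^{-j},\qquad\sum_kb_j(k)^2\ll\ell^{0.922}.
\end{equation}

To prove this, put $N=2^j$, $H=\Lambda N$ and $A=\{a_1,\ldots,a_N\}$. The first bound holds because $\sum_dr_N(d)\ls N^2$. For $k\neq0$, the number $N^2b_j(k)$ counts pairs of elements of $k^{-1}A\subseteq\bQ$ whose difference is $1/h$ for some $h\ls H$ with $\Omega(h)\ls\rho$. The second bound thus follows from Lemma \ref{unit}, as $\rho\ll\log\ell$ and $\log_2N\ll\ell$.

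For the third bound we start from
\[
\sum_kb_j(k)^2=\frac1{N^4}\sum_{\substack{h,h'\ls H\\ \Omega(h),\Omega(h')\ls\rho}}E_A(h/h').
\]
Write $h=gu$ and $h'=gv$ with $\gcd(u,v)=1$. Then $2\Omega(g)+\Omega(uv)\ls2\rho$, so each term can only increase if we multiply it by
\[
2^{\rho-\Omega(g)-\Omega(uv)/2}.
\]
Let $i_0=\lfloor\log_2H\rfloor$, fix $0\ls i\ls i_0$, and consider the terms with $U\ls\max(u,v)<2U$, where $U=2^i$. In these terms $g\ls H/U$, and (B) yields
\[
\sum_{g\ls H/U}2^{-\Omega(g)}\ll\frac HU\,(i_0-i+1)^{-1/2}.
\]
For $0\ls\nu\ls2\rho$, let $S_\nu$ be the set of reduced fractions $u/v$ in the present range with $\Omega(uv)=\nu$. By Lemma \ref{slopes}, the Cauchy--Schwarz inequality and (B),
\begin{align*}
\sum_{\nu\ls2\rho}2^{-\nu/2}\sum_{\sigma\in S_\nu}E_A(\sigma)
&\ll N^3\rho^{1/2}\Big(\sum_{\nu\ls2\rho}2^{-\nu}\#S_\nu\Big)^{1/2}\\
&\ls N^3\rho^{1/2}\sum_{u<2U}2^{-\Omega(u)}\ll N^3\rho^{1/2}\,U(i+1)^{-1/2}.
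\end{align*}
Summing over $i$, we conclude that
\[
\sum_kb_j(k)^2\ll\Lambda2^\rho\rho^{1/2}\sum_{i=0}^{i_0}\frac1{\sqrt{(i+1)(i_0-i+1)}}\ll\Lambda2^\rho\rho^{1/2}.
\]
Since $1/50+\kappa\log2=0.9210\ldots$, this completes the proof of \eqref{three}.

We now return to \eqref{parseval}. There are $\mathcal O(\ell(\log\ell)^2)$ pairs $i\ls j$ with $j-i\ls\log_2T$, and for these we use the Cauchy--Schwarz inequality and the third bound in \eqref{three}. For the other pairs, the first two bounds give $\sum_kb_i(k)b_j(k)\ls\Lambda T2^{i-j}$, which sums to $\mathcal O(\Lambda)$ for each $j$. Therefore
\[
\|\Sigma_2\|_2^2\ll\ell^{1.922}(\log\ell)^2+\Lambda\ell\ll\ell^{1.93}.
\]
Hence $\|\Sigma_2\|_1\ll\ell^{0.965}$, and \eqref{L1} is proved.

\subsection{Almost everywhere convergence}
Let $X_k=\exp(k^{200})$. By \eqref{L1} and Markov's inequality, the set of $x\in[0,1]$ with $|\cM_{X_k}(D_N(x)-\mu_N)|>1/k$ has measure $\mathcal O(k^{-3})$. By the Borel--Cantelli lemma, almost every $x$ satisfies
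\[
\Big|\sum_{N\ls X_k}\frac{D_N(x)-\mu_N}N\Big|\ls k^{199}\qquad\text{for all large }k.
\]
Now $D_N(x)\gs0$, and $0\ls\mu_N\ls2s$ gives $\sum_{X_k<N\ls X_{k+1}}\mu_N/N\ll k^{199}$. It follows that for $X_k\ls X\ls X_{k+1}$,
\[
\sum_{N\ls X}\frac{D_N(x)-\mu_N}N\ll k^{199}\ls(\log X)^{199/200}.
\]
As $D_N$ has period $1$, this proves Proposition \ref{general}. \qed

\section{Proof of Theorem \ref{zeroone}}

The implications (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii) are immediate, so we assume (iii) and prove (i).

The idea is as follows. For a typical $x$ and many primes $p$, one of the points $(x+j)/p$ lies in $Y$. The pairs counted at that point, at the scale $s/p$, are those pairs counted by $R(s,N,x)$ which satisfy a certain congruence modulo $p$. Proposition \ref{general} shows that these congruences behave independently on average. As in Tur\'an's proof of the Hardy--Ramanujan theorem \cite{turan}, most pairs then satisfy about the same number of them, and this allows us to recover $R(s,N,x)$.

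\subsection{The choice of primes}
We regard $Y$ as a subset of $\bR/\bZ$. Passing to a subset of positive measure, we may assume that $Y$ is compact and that each of its points satisfies the last assertion of Theorem \ref{logmean}. Then Lemma \ref{density}(i) gives
\begin{equation}\label{onY}
\lim_{X\to\infty}\cM_X\big(|R(\sigma,N,y)-2\sigma|\big)=0\qquad\text{for all }y\in Y,\ 0<\sigma<s_0 .
\end{equation}
Let $pY=\{py:y\in Y\}\subseteq\bR/\bZ$. Multiplication by $p$ maps a half-open arc of length $1/p$ bijectively onto $\bR/\bZ$. Centring this arc at a Lebesgue density point of $Y$, we see that $\lambda(pY)\to1$ as $p\to\infty$. Consequently the non-negative functions
\[
x\longmapsto\Big(\sum_{p\ls z}\frac1p\Big)^{-1}\sum_{p\ls z,\ x\notin pY}\frac1p
\]
tend to $0$ in $L^1$ as $z\to\infty$, and so they tend to $0$ almost everywhere along a subsequence. Thus almost every $x\in[0,1)$ satisfies
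\begin{equation}\label{diverge}
\sum_{p\,:\ x\in pY}\frac1p=\infty .
\end{equation}

For $K\in\bN$ and $u\in\bZ$ let $I(u,K)=\{n\in\bN:a_n\equiv u\pmod K\}$. For almost every $x\in[0,1)$, the conclusion of Proposition \ref{general} holds at the point $x/K$ with the parameters
\begin{equation}\label{parameters}
I=I(u,K),\qquad J=I(v,K),\qquad\gamma=c/K,\qquad s/K\text{ in place of }s,
\end{equation}
simultaneously for all $K\in\bN$, all $u,v,c\in\bZ$ and all rational $s>0$. We fix such an $x$ that also satisfies \eqref{diverge}, and we fix a rational $s>0$. By Lemma \ref{density}(ii), it suffices to prove that
\begin{equation}\label{goal}
\lim_{X\to\infty}\cM_X\big(|R(s,N,x)-2s|\big)=0 .
\end{equation}

Let $\cP$ be a non-empty finite set of primes $p>s/s_0$ with $x\in pY$, and put
\[
Q=\sum_{p\in\cP}\frac1p,\qquad K=\prod_{p\in\cP}p .
\]
In view of \eqref{diverge}, we can make $Q$ as large as we please. For each $p\in\cP$ we choose $j_p\in\bZ$ such that $y_p=(x+j_p)/p$ lies in $Y$ modulo $1$.

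\subsection{Comparing the correlation functions}
Let $N>2s$. We call a pair $m\neq n$ in $[N]$ \emph{close} if its difference $d=a_m-a_n$ satisfies
\[
|dx-b|\ls s/N\qquad\text{for some }b\in\bZ .
\]
The integer $b$ is then unique, and there are $NR(s,N,x)$ close pairs. The inequality $\|dy_p\|\ls s/(pN)$ holds if and only if $|dx-(pb'-j_pd)|\ls s/N$ for some $b'\in\bZ$. Hence
\begin{equation}\label{descend}
R(s/p,N,y_p)=\frac1N\#\{\text{close pairs with }p\mid b+j_pd\}.
\end{equation}
We define
\[
w(d,b)=\frac1Q\#\{p\in\cP:\ p\mid b+j_pd\},\qquad\Delta_N=\frac1N\sum_{\text{close pairs}}|w(d,b)-1|,
\]
with $\Delta_N=0$ for $N\ls2s$. Summing \eqref{descend} over $\cP$ gives
\[
\Big|R(s,N,x)-\frac1Q\sum_{p\in\cP}R(s/p,N,y_p)\Big|\ls\Delta_N\qquad(N>2s).
\]
Since $Q^{-1}\sum_{p\in\cP}2s/p=2s$, it follows from \eqref{onY} that
\begin{equation}\label{reduce}
\limsup_{X\to\infty}\cM_X\big(|R(s,N,x)-2s|\big)\ls\limsup_{X\to\infty}\cM_X(\Delta_N).
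\end{equation}

The weight $w(d,b)$ depends only on $d$ and $b$ modulo $K$. A pair is close with $b\equiv c\pmod K$ exactly when
\[
\Big\|d\,\frac xK-\frac cK\Big\|\ls\frac{s/K}N .
\]
Thus the number of close pairs with $a_m\equiv u$, $a_n\equiv v$ and $b\equiv c\pmod K$ equals $ND_N(x/K)$, where $D_N$ is formed with the parameters \eqref{parameters}. Writing $\delta_N(u)=\#(I(u,K)\cap[N])/N$, we obtain from Proposition \ref{general} that
\begin{equation}\label{Delta}
\cM_X(\Delta_N)=2s\sum_{u,v\bmod K}\cM_X\big(\delta_N(u)\delta_N(v)\big)\cdot\frac1K\sum_{c\bmod K}|w(u-v,c)-1|+o(1).
\end{equation}
Fix $d$ and let $c$ be uniformly distributed modulo $K$. By the Chinese remainder theorem, the events $p\mid c+j_pd$ for $p\in\cP$ are independent, with probabilities $1/p$. So $w(d,c)$ has mean $1$ and variance at most $1/Q$, and the average over $c$ in \eqref{Delta} is at most $Q^{-1/2}$. As $\sum_{u,v}\delta_N(u)\delta_N(v)=1$, we conclude that
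\[
\limsup_{X\to\infty}\cM_X(\Delta_N)\ls2sQ^{-1/2}.
\]
Inserting this into \eqref{reduce} and letting $Q\to\infty$ proves \eqref{goal}. \qed

\section{Proof of Theorem \ref{weak}}

As in \cite{hz}, we compare different scales through the second moment of a local counting function. For $0<\sigma\ls N/2$ let
\[
F(t,\sigma,N,x)=\frac1\sigma\#\Big\{n\ls N:\ a_nx\in\Big[t,t+\frac\sigma N\Big)\bmod1\Big\},
\]
which has mean $1$ over $t\in[0,1]$, and put
\[
V(\sigma,N,x)=\int_0^1\big(F(t,\sigma,N,x)-1\big)^2\,\mathrm dt .
\]
In every use below, the condition $\sigma\ls N/2$ fails for only finitely many $N$, and we omit those.

Two arcs of length $\sigma/N$ whose left endpoints differ by $y$ overlap in measure $\max(\sigma/N-\|y\|,0)$. Expanding the square therefore gives
\begin{equation}\label{Videntity}
V(\sigma,N,x)=\frac1\sigma-1+\frac1{\sigma^2}\int_0^\sigma R(\tau,N,x)\,\mathrm d\tau .
\end{equation}
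For $\sigma=sL_N$ this can be written as
\begin{equation}\label{VL}
\int_0^sR_L(\tau,N,x)\,\mathrm d\tau=s^2+s^2V(sL_N,N,x)-\frac s{L_N}.
\end{equation}
By monotonicity we also have, for $0<\eta<s$,
\begin{equation}\label{sandwich}
\frac1\eta\int_{s-\eta}^sR_L(\tau,N,x)\,\mathrm d\tau\ls R_L(s,N,x)\ls\frac1\eta\int_s^{s+\eta}R_L(\tau,N,x)\,\mathrm d\tau .
\end{equation}

\subsection{Proof of (i)}
Let $x$ satisfy the last assertion of Theorem \ref{logmean}, and fix $\sigma>0$. Bounding the integral in \eqref{Videntity} by upper and lower Riemann sums, we find that
\[
\lim_{X\to\infty}\cM_X\big(V(\sigma,N,x)\big)=\frac1\sigma .
\]
An arc of length $\sigma'/N$ is covered by $\lceil\sigma'/\sigma\rceil$ consecutive arcs of length $\sigma/N$, so the triangle inequality in $L^2$ gives
\[
1+V(\sigma',N,x)\ls\Big(1+\frac\sigma{\sigma'}\Big)^2\big(1+V(\sigma,N,x)\big).
\]
Given any scale $L$ and any $s>0$, we take $\sigma'=sL_N$ and obtain
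\[
\limsup_{X\to\infty}\cM_X\big(V(sL_N,N,x)\big)\ls\frac1\sigma .
\]
Since $\sigma$ is arbitrary and $V\gs0$, the left-hand side is zero. By \eqref{VL} and \eqref{sandwich}, it follows that $\limsup_{X\to\infty}\cM_X(|R_L(s,N,x)-2s|)\ls\eta$ for every $0<\eta<s$. Lemma \ref{density}(ii) now completes the proof. \qed

\subsection{Proof of (ii)}
Let $G\subseteq\bR/\bZ$ be the set in question, which is a Borel set by monotonicity in $s$. By \eqref{VL}, \eqref{sandwich} and bounded convergence, $x\in G$ if and only if $V(sL_N,N,x)\to0$ for all $s>0$. We have
\[
F(t,\sigma,N,2x)=\frac12F\Big(\frac t2,\frac\sigma2,N,x\Big)+\frac12F\Big(\frac{t+1}2,\frac\sigma2,N,x\Big),
\]
so $V(\sigma,N,2x)\ls V(\sigma/2,N,x)$ by convexity. Thus $x\in G$ implies $2x\in G$. Since the doubling map preserves $\lambda$ and is ergodic, $\lambda(G)$ is $0$ or $1$. \qed

\begin{xrem}
The sequence $a_n=n$ shows that logarithmic means are needed in Theorem \ref{logmean}, and that an exceptional set is needed in Theorem \ref{weak}(i). By Khintchine's theorem, for almost every $x$ there are infinitely many $q$ with $\|qx\|\ls1/(q\log q)$. For such a $q$ let $N=\lfloor q\sqrt{\log q}\rfloor$. Any $m,n\ls N$ with $m\equiv n\pmod q$ satisfy $\|(m-n)x\|\ls1/N$, whence
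\[
R(1,N,x)\gs N/q-1\gg\sqrt{\log N}.
\]
Therefore $R_L(1,N,x)$ is unbounded for every scale with $L_N=o(\sqrt{\log N})$. Moreover $R(2,N',x)\gs R(1,N,x)/2$ for $N\ls N'\ls2N$, so the ordinary means $X^{-1}\sum_{N\ls X}R(2,N,x)$ are unbounded as well.
\end{xrem}

\end{document}
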